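\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Normalized solutions with arbitrary masses for cooperative Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of the system of $k$ equations
\[
-\De u_i+\la_iu_i=\mu_iu_i^{p_i-1}+\sum_{j\sim i}\be_{ij}r_{ij}u_i^{r_{ij}-1}u_j^{r_{ji}}
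\quad\text{in }\R^N,\qquad \int_{\R^N}u_i^2=a_i^2,
\]
with unknown frequencies $\la_i$. All nonlinear terms are attractive, mass supercritical and Sobolev subcritical. A problem going back to Bartsch, Jeanjean and Soave asks when solutions exist without restrictions on the masses and the couplings. For every $N$ and $k$ we give a necessary and sufficient condition on the exponents for solvability with all $\mu_i,\be_{ij},a_i>0$. In the standard case $p_i=2r_{ij}=p$ the condition is that $N\le4$ and $(N,p)\ne(1,8),(3,4)$. For the exceptional cubic system in $\R^3$, with any number of components, we find explicit ranges of couplings in which all masses occur. The proofs use the fixed point index in cones and a weighted estimate that is independent of the couplings.

\medskip
\noindent{\it Key words:} Schr\"odinger system; attractive interaction; normalized solution; fixed point index; a priori estimate; nonexistence.
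\end{abstract}

\section{Introduction}

Condensates with several species, and light beams with several incoherent components, lead to evolution equations of the type
\begin{equation}\label{eq:time}
-\mathrm i\,\partial_t\Phi_i=\De\Phi_i+\mu_i|\Phi_i|^{p_i-2}\Phi_i
+\sum_{j\sim i}\be_{ij}r_{ij}|\Phi_j|^{r_{ji}}|\Phi_i|^{r_{ij}-2}\Phi_i
\end{equation}
on $\R^N\times\R$; see \cite{AA,Esry}. Here $i$ runs through $I=\{1,\dots,k\}$. The interacting pairs are the edges of a graph $G$ on $I$ without loops, and $j\sim i$ means that $\{i,j\}$ is an edge. We consider attractive forces, so $\mu_i>0$ and $\be_{ij}=\be_{ji}>0$. The flow preserves the mass $\int|\Phi_i|^2$ of each component.

A standing wave $\Phi_i=e^{\mathrm i\la_it}u_i(x)$ with $u_i\ge0$ solves \eqref{eq:time} if
\begin{equation}\label{eq:system}
-\De u_i+\la_iu_i=f_i(u)\quad\text{in }\R^N,\qquad i\in I,
\end{equation}
where $f_i=\partial_iF$ and
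\[
F(u)=\sum_{i\in I}\frac{\mu_i}{p_i}u_i^{p_i}+\sum_{i\sim j,\ i<j}\be_{ij}u_i^{r_{ij}}u_j^{r_{ji}}.
\]
For given frequencies $\la_i$ there is a large literature, for instance \cite{AC,BWW,LW,MMP,Sirakov}. We prescribe the masses $a_i^2=\int u_i^2$ instead. Throughout we assume
\begin{equation}\label{eq:exp}
r_{ij}>1,\qquad 2+\frac4N<p_i<2^*,\qquad 2+\frac4N<r_{ij}+r_{ji}<2^*,
\end{equation}
with $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N\le2$. The energy $\int(\frac12|\nabla u|^2-F(u))$ is then unbounded below under the mass constraints.

For two equations, Bartsch, Jeanjean and Soave \cite{BJS} and Bartsch and Jeanjean \cite{BJ} found positive solutions by minimax methods when the coupling is small or large. Their thresholds depend on the masses and degenerate for extreme mass ratios. Whether such restrictions can be removed is known as the Bartsch--Jeanjean--Soave problem; see \cite[Remark 1.3]{BJS} and the introductions of \cite{DHZ,JZZ}. Bartsch, Zhong and Zou \cite{BZZ} treated two cubic equations in $\R^3$. Jeanjean, Zhang and Zhong \cite{JZZ} removed all restrictions for two equations with $N=3,4$ and $r_{12},r_{21}<2$. To our knowledge the problem has remained open when both coupling exponents exceed $2$, in dimensions $N\le2$ and $N\ge5$, and for three or more equations.

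We start from the idea of \cite{BZZ}. There the constrained energy is set aside, positive solutions are counted by the fixed point index in a cone, and the masses are controlled by analyzing what happens when a frequency tends to zero. In \cite{BZZ} scaling leaves one frequency and one mass ratio, so the intermediate value theorem can be applied along a continuum. This reduction is lost for $k\ge3$ and for terms of different degrees. We therefore make the frequencies coordinates of the cone and build the mass constraints into the fixed point map.

Section~\ref{sec:results} contains the results and compares them with earlier work. Section~\ref{sec:prelim} provides symmetry and a priori estimates. The index is computed in Section~\ref{sec:index}. In Section~\ref{sec:asympt} we determine which components can disappear along a sequence of solutions. The theorems are proved in Section~\ref{sec:proofs}.

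\section{Statement of results}\label{sec:results}

We write $|\cdot|_q$ for the norm of $L^q(\R^N)$ and $\|\cdot\|$ for that of $H^1(\R^N)$. Our problem is to find $(\la,u)\in\R^k\times H^1(\R^N,\R^k)$ with
\begin{equation}\label{eq:main}
-\De u_i+\la_iu_i=f_i(u),\qquad u_i>0,\qquad |u_i|_2=a_i,\qquad i\in I.
\end{equation}
We call $N$, $G$ and the exponents the \emph{structure} of the problem, and the positive numbers $\mu_i,\be_{ij},a_i$ its \emph{data}. Put
\[
r_*=4\quad\text{if }N=1,\qquad r_*=2\quad\text{if }N\ge2.
\]

\begin{definition}
For $i\sim j$ we draw an \emph{arrow} $j\to i$ if $r_{ij}<r_*$, or if $N=2$ and $r_{ij}=2$. Two indices belong to the same \emph{class} if they are equal, or if each can be reached from the other by following arrows.
\end{definition}

An arrow $j\to i$ will mean that the presence of $u_j$ prevents $u_i$ from spreading out. The decisive condition is
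\begin{equation}\tag{C}\label{eq:C}
r_{ij}>r_*\quad\text{whenever $i\sim j$ and $i,j$ belong to different classes.}
\end{equation}
If no $r_{ij}$ equals $r_*$, then \eqref{eq:C} says that every arrow lies on a directed cycle.

\begin{theorem}\label{thm:exist}
Let $N\le4$ and assume \eqref{eq:C}. Then \eqref{eq:main} has a solution for all $\mu_i,\be_{ij},a_i>0$. Its frequencies are positive, and its components are radial and nonincreasing.
\end{theorem}

Neither hypothesis can be dropped. No symmetry of the solutions is assumed in the following converse.

\begin{theorem}\label{thm:nonexist}
Suppose that $N\le4$ and \eqref{eq:C} fails, or that $N\ge5$ and $G$ has an edge. Then there is a set $\emptyset\ne A\subsetneq I$ with the following property. Given any masses and any $\mu_i>0$, $i\in A$, there are couplings $\be_{ij}>0$ such that \eqref{eq:main} has no solution when $\min_{i\notin A}\mu_i$ is sufficiently large. The couplings can be prescribed arbitrarily if $N\ge5$, or if some arrow joins two different classes.
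\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[\rm a)] For two coupled equations, \eqref{eq:main} is solvable for all data if and only if $N\le4$ and $(r_{12}-r_*)(r_{21}-r_*)>0$.
\item[\rm b)] Let $G$ have an edge, and let $p_i=p$ and $r_{ij}=p/2$ for all $i$ and all $j\sim i$. Then \eqref{eq:main} is solvable for all data if and only if $N\le4$ and $(N,p)\notin\{(1,8),(3,4)\}$.
\end{itemize}
\end{corollary}

One of the exceptions in b) is the cubic problem
\begin{equation}\label{eq:cubic}
-\De u_i+\la_iu_i=\sum_{j=1}^kb_{ij}u_j^2u_i\quad\text{in }\R^3,\qquad u_i>0,\qquad |u_i|_2=a_i,
\end{equation}
where $b_{ii}=\mu_i$, $b_{ij}=2\be_{ij}$ for $i\sim j$, and $b_{ij}=0$ otherwise. Here some restriction on the data is unavoidable, but it need not involve the masses.

\begin{theorem}\label{thm:cubic}
Let $k\ge2$. Problem \eqref{eq:cubic} has a solution for all $a_1,\dots,a_k>0$ under either of the following conditions.
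\begin{itemize}
\item[\rm a)] $\sum_{j\ne i}b_{ij}/b_{jj}<\frac1{20}$ for every $i$.
\item[\rm b)] $b_{ij}+b_{il}>\frac32b_{jl}$ whenever $i\notin\{j,l\}$, including the case $j=l$.
\end{itemize}
\end{theorem}

If $b_{ij}=b$ for all $i\ne j$, this covers $0<b<\min_i\mu_i/(20(k-1))$ and $b>\frac34\max_i\mu_i$.

\begin{remark}\rm
a) The existence part of Corollary~\ref{cor:main}~a) for $N=3,4$ and $r_{12},r_{21}<2$ is due to \cite{JZZ}, where the solution is also shown to be a ground state. The main theorem of \cite{JZZ} requires $\min\{r_{12},r_{21}\}\le2$. When both exponents exceed $2$, the results of \cite{BJ} require a coupling that is small or large in terms of the masses.

b) For \eqref{eq:cubic} with $k\ge3$, \cite[Proposition 1.7]{BJS} gives solutions for couplings below a non-explicit bound that depends on the masses, and \cite[Theorem 1.5]{BJS} assumes an inequality between couplings and masses. Further variational results for many components are in \cite{MSc,MSz}. Degree theory has also been applied to mass critical systems in \cite{GGYY}.

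c) Adding an equation can restore solvability. Let $N=3$, let $G$ be a triangle, and take $r_{21}=r_{32}=r_{13}=\frac32$ and $r_{12}=r_{23}=r_{31}=3$. Each subsystem of two equations has no solution for some data, while the full system always has one.

d) We do not claim that the constants in Theorem~\ref{thm:cubic} are optimal; for $k=2$ see \cite{BZZ}. For the structures in Theorem~\ref{thm:nonexist} we do not determine the exact set of solvable data.
\end{remark}

Both existence and nonexistence rest on the following fact and its variant for a forced system. It is contained in Lemmas~\ref{lem:basic}, \ref{lem:sym} and~\ref{lem:bounds}.

\begin{proposition}
Let $G$ be connected. After a translation, every solution of \eqref{eq:main} is radial and nonincreasing. Moreover $0\le\la_i\le R$ and $\|u_i\|\le R$, where $R$ depends only on the structure, the masses, and a positive lower bound for the $\mu_i$.
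\end{proposition}

\section{Some preliminaries}\label{sec:prelim}

From now on $k=1$ is allowed, so that our lemmas apply to subsystems. In this section we also allow $\be_{ij}=0$. Integrals without a domain are over $\R^N$. For $J\subset I$ we set $u_J=(u_i)_{i\in J}$.

Let $\PP\subset H^1(\R^N)$ be the closed convex cone of nonnegative, radial, nonincreasing functions. Every $v\in\PP$ satisfies $v(x)\le C|v|_2|x|^{-N/2}$. With Rellich's theorem, this shows that bounded subsets of $\PP$ are relatively compact in $L^q$ for $2<q<2^*$ and all $N\ge1$.

Let $\si_-$ and $\si_+$ be the smallest and the largest of the degrees $p_i$, $r_{ij}+r_{ji}$. Euler's identity gives, for positive arguments,
\begin{equation}\label{eq:euler}
u\cdot f(u)\le\si_+F(u),\qquad F''(u)[u,u]-u\cdot f(u)\ge\si_-(\si_--2)F(u).
\end{equation}
We fix $0\ne\varphi\in\PP\cap C_c^\infty(\R^N)$ once and for all. For $0\le\de\le1$ we consider
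\begin{equation}\label{eq:forced}
-\De u_i+\la_iu_i=f_i(u)+\de\varphi,\qquad i\in I.
\end{equation}
By subcritical regularity theory, a nonnegative $H^1$ solution is bounded, is of class $C^2$, and tends to $0$ at infinity. By the strong maximum principle each component is either zero or positive, and the positive ones are smooth. Testing with $u_i$ gives
\begin{equation}\label{eq:nehari}
|\nabla u_i|_2^2+\la_i|u_i|_2^2=\int u_i\big(f_i(u)+\de\varphi\big).
\end{equation}
Combining this with the Pohozaev identity (cf.\ \cite{BL}) we obtain
\begin{equation}\label{eq:poh}
\sum_i\la_i|u_i|_2^2=\int\Big(NF(u)-\frac{N-2}2\,u\cdot f(u)\Big)+O(\de|u|_2),
\end{equation}
where the constant in the error term depends only on $N$, $k$ and $\varphi$. Since $\si_+<2^*$, the integrand is at least $cF(u)$, with $c>0$ depending only on the structure.

The last assertion of the next lemma is Ikoma's Liouville argument \cite{Ikoma}.

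\begin{lemma}\label{lem:basic}
Let $u\ge0$ be an $H^1$ solution of \eqref{eq:forced} with $u_i>0$. Then
\begin{equation}\label{eq:picone}
\int\frac{f_i(u)}{u_i}\psi^2\le\int\big(|\nabla\psi|^2+\la_i\psi^2\big)\qquad\text{for all }\psi\in H^1(\R^N).
\end{equation}
Moreover $\la_i\ge0$, and $\la_i>0$ if $N\le4$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty$, test the equation with $\psi^2/u_i$ and use $\nabla u_i\cdot\nabla(\psi^2/u_i)\le|\nabla\psi|^2$. Density and Fatou's lemma give \eqref{eq:picone}. Dilating $\psi$ shows that $\la_i\ge0$. If $\la_i=0$, then $u_i$ is positive and superharmonic. It is therefore constant if $N\le2$, and at least $c|x|^{2-N}$ for $|x|\ge1$ if $N\ge3$. For $N\le4$ this contradicts $u_i\in L^2$.
\end{proof}

Symmetry for cooperative systems goes back to \cite{BS}. Here $f$ need not be Lipschitz and a frequency may vanish, so we give a proof. It uses the integral form of the moving plane method, as in \cite{Terracini}.

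\begin{lemma}\label{lem:sym}
If $G$ is connected, then every solution $u$ of \eqref{eq:main} has a translate in $\PP^k$.
\end{lemma}

\begin{proof}
For $t\in\R$ let $H_t=\{x_1>t\}$ and $\tilde u(x)=u(2t-x_1,x_2,\dots,x_N)$. Put $w_i=(u_i-\tilde u_i)^+$ in $H_t$ and $w_i=0$ elsewhere. Consider a point where $w_i>0$, and write $r=r_{ij}$, $s=r_{ji}$. By convexity, respectively concavity, of the powers,
\[
u_i^{r-1}u_j^s-\tilde u_i^{r-1}\tilde u_j^s\le s\,u_i^{r-1}u_j^{s-1}w_j+(r-1)w_i\cdot
\begin{cases}u_i^{r-2}u_j^s,&r\ge2,\\ \tilde u_i^{r-2}\tilde u_j^s,&r<2.\end{cases}
\]
Since $u$ is bounded, it follows that at such points
\[
f_i(u)-f_i(\tilde u)\le\theta\,\frac{f_i(\tilde u)}{\tilde u_i}\,w_i+h|w|,\qquad h=C|u|^{\si_--2},
\]
where $\theta<1$ is a nonnegative upper bound for the numbers $r_{ij}-1$ with $r_{ij}<2$. Test the equation for $u_i-\tilde u_i$ with $w_i$ and apply \eqref{eq:picone} to $\tilde u$. This gives
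\[
(1-\theta)\sum_i\int\big(|\nabla w_i|^2+\la_iw_i^2\big)\le C\int h|w|^2.
\]
Let $q=\max\{N,3\}/2$, with conjugate exponent $q'$. Then $h\in L^q$ because $(\si_--2)q>2$. By Sobolev's inequality, and because $\la_i>0$ when $N\le2$, the left side is at least $c|w|_{2q'}^2$. Hence there is $c_0>0$, independent of $t$, such that $w=0$ whenever $\int_{\{w\ne0\}}h^q<c_0$.

In particular $w=0$ for large $t$. Let $t_0$ be the infimum of the $\tau$ such that $w=0$ for all $t\ge\tau$. It is finite because $u$ is positive and tends to $0$. At $t=t_0$ the functions $z_i=\tilde u_i-u_i\ge0$ satisfy $-\De z_i+\la_iz_i\ge0$ in $H_{t_0}$, so each is positive or zero. If all were positive, then $\int_{\{w\ne0\}}h^q\to0$ as $t\to t_0$ by dominated convergence, contradicting the choice of $t_0$. So some $z_i$ vanishes. Then $f_i(\tilde u)=f_i(u)$, which forces $z_j=0$ for $j\sim i$. By connectedness $z=0$.

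Thus in every direction there is a hyperplane about which $u$ is symmetric and away from which it is nonincreasing. All these hyperplanes contain the barycenter of $\{u_1\ge\frac12\max u_1\}$, and the lemma follows.
\end{proof}

For general $G$ we can translate each connected component separately. So if \eqref{eq:main} has a solution, it has one with $u\in\PP^k$.

As in \cite{BM,MSc,JZZ} it is convenient to admit smaller masses. A \emph{relaxed solution} is a solution $(\la,u)\in[0,\infty)^k\times\PP^k$ of \eqref{eq:forced} such that $|u_i|_2\le a_i$ for all $i$, with equality whenever $\la_i>1$. The next proof uses two familiar devices: monotone solutions are stable, and the stability inequality can be tested with a multiple of the solution; cf.\ \cite{Farina}.

\begin{lemma}\label{lem:bounds}
Every relaxed solution satisfies the following estimates.
\begin{itemize}
\item[\rm a)] $\int|x|^2\big(F(u)+\sum_i\la_iu_i^2\big)\le C_0$, where $C_0$ depends only on the structure and the masses.
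\item[\rm b)] $\la_i+\|u_i\|+\int F(u)<R$, where $R$ depends in addition only on a positive lower bound for the $\mu_i$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Discarding the zero components, we may assume that all $u_i$ are positive. For bounded Lipschitz $\eta$, testing \eqref{eq:forced} with $\eta^2u_i$ gives
\begin{equation}\label{eq:eta}
\int\big(|\nabla(\eta u_i)|^2+\la_i\eta^2u_i^2\big)=\int u_i^2|\nabla\eta|^2+\int\eta^2u_i\big(f_i(u)+\de\varphi\big).
\end{equation}
In $H=\{x_1>0\}$ the functions $w_i=-\partial_1u_i$ are nonnegative and not identically zero. As $\partial_1\varphi\le0$ in $H$, they satisfy
\[
-\De w_i+\la_iw_i\ge\sum_jF_{ij}w_j,\qquad F_{ij}:=\partial_i\partial_jF(u)\ge0.
\]
Hence $w_i>0$ in $H$. For $\psi_i\in C_c^\infty(H)$ we test with $\psi_i^2/w_i$ and sum over $i$. Since $F_{ij}=F_{ji}\ge0$, we find
\[
\sum_i\int\big(|\nabla\psi_i|^2+\la_i\psi_i^2\big)\ge\sum_{i,j}\int_HF_{ij}\frac{w_j}{w_i}\psi_i^2\ge\sum_{i,j}\int_HF_{ij}\psi_i\psi_j .
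\]
Take $\psi_i=\eta u_i$ with $\eta\in C_c^\infty(H)$. Then \eqref{eq:eta} and \eqref{eq:euler} yield
\[
\si_-(\si_--2)\int\eta^2F(u)\le\int|u|^2|\nabla\eta|^2+\de\sum_i\int\eta^2\varphi u_i .
\]
By approximation this holds for $\eta=x_1^+\chi(x/L)$, where $\chi\in C_c^\infty(\R^N,[0,1])$ equals $1$ near $0$. Here $|\nabla\eta|$ is bounded independently of $L$, so the right side is bounded in terms of the masses. Letting $L\to\infty$ we obtain a bound for $\int|x|^2F(u)=2N\int_Hx_1^2F(u)$. Finally, \eqref{eq:eta} with $\eta=\min\{|x|,L\}$ and $L\to\infty$ gives
\[
\la_i\int|x|^2u_i^2\le a_i^2+\si_+\int|x|^2F(u)+Ca_i.
\]

b) H\"older's inequality and a) give
\[
\int_{B_\rho}u_i^2\le\Big(\frac{p_iC_0}{\mu_i}\Big)^{2/p_i}\Big(\int_{B_\rho}|x|^{-4/(p_i-2)}\Big)^{1-2/p_i}.
\]
By \eqref{eq:exp} we have $4/(p_i-2)<N$, so we can fix $\rho>0$ for which the right side is at most $a_i^2/2$. If $\la_i>1$, then $|u_i|_2=a_i$, and a) implies $\la_i\rho^2a_i^2/2\le C_0$. Thus the frequencies are bounded. Now \eqref{eq:poh} bounds $\int F(u)$, and \eqref{eq:nehari} bounds $|\nabla u_i|_2$.
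\end{proof}

The number $r_*$ comes from the following interpolation estimate.

\begin{lemma}\label{lem:GN}
Let $u\in\PP^k$ with $|u_i|_2\le a_i$ for all $i$.
\begin{itemize}
\item[\rm a)] If $|\nabla u_J|_2\le1$, then each monomial of $F$ that involves only $u_J$ has integral at most $C|\nabla u_J|_2^\gamma$, where $\gamma=N(\si_--2)/2>2$.
\item[\rm b)] Let $i\sim j$ and $r_{ij}>r_*$. Then there are $q\in(2,2^*)$ and $\gamma>2$ with
\[
\int u_i^{r_{ij}}u_j^{r_{ji}}\le C|\nabla u_i|_2^\gamma\,|u_j|_q^{r_{ji}}.
\]
If $r_{ij}=r_*$ and $N\ne2$, the same holds with $\gamma=2$.
\end{itemize}
The constants do not depend on $u$.
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality gives $|u_i|_l\le C|\nabla u_i|_2^{N(1/2-1/l)}$ for $2<l<2^*$, and also for $l=2^*$ if $N\ne2$. This proves a).

For b) write $r=r_{ij}$, $s=r_{ji}$. The inequality $r>r_*$ is equivalent to $r/2^*<r/2-2/N$. Together with \eqref{eq:exp} it allows us to choose $\xi$ with
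\[
\max\Big\{\frac r{2^*},\,1-\frac s2\Big\}<\xi<\min\Big\{\frac r2-\frac2N,\,1-\frac s{2^*}\Big\}.
\]
Then $l=r/\xi$ and $q=s/(1-\xi)$ lie in $(2,2^*)$, and $\int u_i^ru_j^s\le|u_i|_l^r|u_j|_q^s$. The claim follows with $\gamma=N(r/2-\xi)>2$. If $r=r_*$ and $N\ne2$, take $\xi=r/2^*=r/2-2/N$. Then $l=2^*$ and $\gamma=2$, and still $q\in(2,2^*)$.
\end{proof}

For the cubic problem we need an explicit pointwise bound.

\begin{lemma}\label{lem:point}
Let $u\in\PP^k$ solve the differential equations in \eqref{eq:cubic}, with $b_{ij}\ge0$ and arbitrary masses. Then $b_{jj}|x|^2u_j(x)^2\le5$ for all $x$ and $j$.
\end{lemma}

\begin{proof}
We may assume $u_j>0$. The function $y(\rho)=\sqrt{b_{jj}}\,\rho\,u_j(\rho)$ lies in $H_0^1(0,\infty)$ and solves $y''+Qy=0$ with $Q=\sum_lb_{jl}u_l^2-\la_j$. Both $Q$ and $Q-y^2/\rho^2$ are nonincreasing. These properties are preserved when $(y,Q)$ is replaced by $(y(L\,\cdot),L^2Q(L\,\cdot))$, so we may assume that $y$ attains its maximum $Y$ at $\rho=1$.

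Integration by parts gives $\int_0^1(\pi^2/4-Q)\,y\sin(\pi\rho/2)\,d\rho=0$. Hence $Q(1)\le\pi^2/4<5/2$, and
\[
Q(\rho)\le\tfrac52-Y^2(1-\rho^{-2})\qquad\text{for }\rho\ge1.
\]
Since $Q$ is nonincreasing, $y$ is first concave and then convex. As $y'(1)=0$ and $y\to0$ at infinity, $z=-y'/y$ is nonnegative on $[1,\infty)$. It satisfies $z(1)=0$ and $z'=z^2+Q$.

Suppose that $Y^2\ge5$. As long as $z^2\le\frac12$ we have $z'\le-2+5\rho^{-2}$, and therefore
\[
z(\rho)\le7-2\rho-\frac5\rho\le7-2\sqrt{10}<\frac1{\sqrt2}.
\]
So this estimate holds for all $\rho\ge1$. It gives $z(3)<0$, a contradiction.
\end{proof}

\section{The fixed point index}\label{sec:index}

We fix the data and a partition of $I$ into $m$ nonempty blocks. For $t\in[0,1]$ let $F^t$ be obtained from $F$ by multiplying all couplings between different blocks by $t$, and put $f_i^t=\partial_iF^t$.

On the cone $X=([0,\infty)\times\PP)^k$ we define, for $0<\eps,\de\le1$, a map $\A^t$ whose $i$-th component is
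\[
\A_i^t(\nu,u)=\Big(\big(\nu_i+|u_i|_2^2-a_i^2\big)^+,\ (-\De+\eps+\nu_i)^{-1}\big(f_i^t(u)+\de\varphi\big)\Big).
\]
The function $f_i^t(u)+\de\varphi$ and the kernel of the resolvent are nonnegative, radial and nonincreasing, and so is their convolution. Thus $\A^t$ maps $X$ into $X$. The map $(t,\nu,u)\mapsto\A^t(\nu,u)$ is completely continuous, because bounded subsets of $\PP$ are relatively compact in $L^q$, $2<q<2^*$.

A fixed point solves \eqref{eq:forced} for $F^t$ with $\la_i=\eps+\nu_i$, and it satisfies
\begin{equation}\label{eq:compl}
|u_i|_2\le a_i,\qquad |u_i|_2=a_i\ \text{ if }\nu_i>0.
\end{equation}
In particular it is a relaxed solution. We write $\ind$ for the fixed point index in a cone and use its normalization, additivity, homotopy and product properties \cite{Amann,GD}. Open sets and boundaries are relative to the cone.

We call the partition \emph{separating} if for every sufficiently small $\ka>0$ there is $\de_0>0$ with the following property: for $t\in[0,1]$ and $\de\in[0,\de_0]$, every relaxed solution of \eqref{eq:forced} for $F^t$ satisfies $|\nabla u_J|_2\ne\ka$ for all blocks $J$.

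\begin{lemma}\label{lem:sep}
\begin{itemize}
\item[\rm a)] A partition is separating if $r_{ij}>r_*$ whenever $i\sim j$ lie in different blocks. In particular the partition with one block is separating.
\item[\rm b)] Under the assumption of Theorem~\ref{thm:cubic}~a), the partition into single indices is separating.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $|\nabla u_J|_2=\ka\le1$, and sum \eqref{eq:nehari} over $i\in J$. By Lemmas~\ref{lem:bounds}~b) and~\ref{lem:GN} we get $\ka^2\le C\ka^\gamma+C\de$ for some $\gamma>2$, with $C$ independent of $t,\de,\ka$. This is impossible if first $\ka$ and then $\de_0$ are chosen small.

b) Put $\theta=20\max_i\sum_{j\ne i}b_{ij}/b_{jj}<1$. Suppose that for some $\ka$ and $i$ there are relaxed solutions $u^n$ with $\de_n\to0$, $t_n\to t$ and $|\nabla u_i^n|_2=\ka$. By Lemma~\ref{lem:bounds}, a subsequence converges weakly in $H^1$ and strongly in $L^4$ to a solution $u\in\PP^k$ of the unforced system for $F^t$. It satisfies $|u_i|_2\le a_i$ and $|\nabla u_i|_2\le\ka$. Now \eqref{eq:nehari} for $u^n$, Lemma~\ref{lem:point}, and Hardy's inequality $\int u_i^2/|x|^2\le4|\nabla u_i|_2^2$ give
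\[
\ka^2\le b_{ii}\int u_i^4+\sum_{j\ne i}b_{ij}\int u_j^2u_i^2\le C\ka^3+\theta\ka^2 .
\]
This fails for small $\ka$.
\end{proof}

Choose $R>\max_i(1+a_i+a_i^{-2})$ so that Lemma~\ref{lem:bounds}~b) holds for the system and all its subsystems, with lower bound $\min_i\mu_i$. For a block $J$ put
\begin{gather*}
\mathcal B_J=\big\{(\nu_J,u_J)\in([0,\infty)\times\PP)^J:\ \nu_i<R,\ \|u_i\|<R\text{ for }i\in J\big\},\\
\mathcal O_J=\mathcal B_J\cap\{|\nabla u_J|_2<\ka\},\qquad \Omega_J=\mathcal B_J\cap\{|\nabla u_J|_2>\ka\},
\end{gather*}
and let $\Omega=\prod_J\Omega_J$.

\begin{proposition}\label{prop:index}
Suppose that the partition is separating. Then there are $\ka,\de_0\in(0,1]$ such that
\[
\ind(\A^1,\Omega)=(-1)^m\qquad\text{for }0<\de\le\de_0,\ 0<\eps\le1.
\]
\end{proposition}

\begin{proof}
Take $\ka$ and $\de_0$ from the definition of a separating partition. By Lemma~\ref{lem:GN}~a) we can choose them so small that, for every block $J$,
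\begin{equation}\label{eq:small}
\sum_{i\in J}\int u_i\big(f_i^0(u)+\de_0\varphi\big)<\ka^2\quad\text{if }|\nabla u_J|_2\le\ka\text{ and }|u_i|_2\le a_i,\ i\in J.
\end{equation}
No $\A^t$ has a fixed point on $\partial\Omega$, so $\ind(\A^1,\Omega)=\ind(\A^0,\Omega)$. The map $\A^0$ is the product of the corresponding maps $\A_J$ of the blocks.

{\sc Step 1:} $\ind(\A_J,\mathcal B_J)=0$.

Replace each $\mu_i$ by $s\mu_i$, $s\ge1$. By Lemma~\ref{lem:bounds}~b) all fixed points stay in $\mathcal B_J$, and they satisfy $\la_i<R$ and $s\mu_i\int u_i^{p_i}\le p_iR$. On the other hand $u_i\ge\de(-\De+R)^{-1}\varphi$. Hence there is no fixed point for large $s$.

{\sc Step 2:} $\ind(\A_J,\mathcal O_J)=1$.

Multiply $f_i^0+\de\varphi$ by $s\in[0,1]$. By \eqref{eq:nehari}, \eqref{eq:compl} and \eqref{eq:small}, a fixed point with $|\nabla u_J|_2\le\ka$ satisfies
\[
|\nabla u_J|_2^2+\sum_{i\in J}\nu_ia_i^2<\ka^2\le1,
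\]
so it lies in $\mathcal O_J$. For $s=0$ the only fixed point is the origin, and the map vanishes in a neighborhood of it. The index is therefore $1$.

These arguments also show that $\A_J$ has no fixed point on $\partial\Omega_J$. Additivity gives $\ind(\A_J,\Omega_J)=-1$, and the product formula completes the proof.
\end{proof}

\begin{corollary}\label{cor:forced}
Let $N\le4$ and let the partition be separating. For $0<\de\le\de_0$, system \eqref{eq:forced} has a solution $u\in\PP^k$ with $|u_i|_2=a_i$ for all $i$ and $|\nabla u_J|_2>\ka$ for all blocks $J$.
\end{corollary}

\begin{proof}
Since $\hat\varphi(0)\ne0$ and $N\le4$, Plancherel's theorem shows that $|(-\De+\eps)^{-1}\varphi|_2\to\infty$ as $\eps\to0$. Choose $\eps$ with $\de|(-\De+\eps)^{-1}\varphi|_2>\max_ia_i$. By Proposition~\ref{prop:index}, $\A^1$ has a fixed point in $\Omega$. If $\nu_i=0$, then $u_i\ge\de(-\De+\eps)^{-1}\varphi$, contradicting $|u_i|_2\le a_i$. So all $\nu_i$ are positive, and \eqref{eq:compl} gives the masses.
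\end{proof}

\section{Asymptotic behavior of positive solutions for $\de\to0$ or $\mu_i\to\infty$}\label{sec:asympt}

In this section the masses and the couplings $\be_{ij}>0$ are fixed. We consider solutions $(\la^n,u^n)$ of \eqref{eq:forced} with coefficients $\mu_i^n$ and $\de_n\ge0$, and assume that
\begin{equation}\label{eq:seq}
\begin{gathered}
u^n\in\PP^k,\qquad |u_i^n|_2=a_i,\qquad\de_n\to0,\\
\text{each sequence $(\mu_i^n)_n$ is constant or tends to $\infty$.}
\end{gathered}
\end{equation}
These are relaxed solutions by Lemma~\ref{lem:basic}. By Lemma~\ref{lem:bounds} we may pass to a subsequence such that $\la^n\to\la$, and $u^n\to u$ weakly in $H^1$, almost everywhere, and strongly in $L^q$ for $2<q<2^*$. Let
\[
S=\{i\in I:u_i\ne0\}.
\]
The bound on $\int F(u^n)$ shows that $i\notin S$ if $\mu_i^n\to\infty$.

\begin{lemma}\label{lem:limit}
\begin{itemize}
\item[\rm a)] $u_S$ is a positive solution of the subsystem of \eqref{eq:system} with index set $S$. If $N\le4$, then $\la_i>0$ and $|u_i|_2=a_i$ for $i\in S$.
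\item[\rm b)] If $i\notin S$, then $\la_i=0$ and
\begin{equation}\label{eq:sub}
\sum_{j\sim i,\ r_{ij}=2}2\be_{ij}\int u_j^{r_{ji}}\psi^2\le\int|\nabla\psi|^2\qquad\text{for all }\psi\in H^1(\R^N).
\end{equation}
\item[\rm c)] If $j\in S$ and $j\to i$, then $i\in S$.
\item[\rm d)] If $i\notin S$, $j\sim i$ and $r_{ij}=r_*$, then $\be_{ij}\int_{B_1}u_j^{r_{ji}}\le C_1$, where $C_1$ depends only on the structure and the masses.
\end{itemize}
\end{lemma}

\begin{proof}
If $\la_i>0$, then $\int|x|^2(u_i^n)^2$ is bounded by Lemma~\ref{lem:bounds}~a). Hence $u_i^n\to u_i$ in $L^2$ and $|u_i|_2=a_i$. For $i\in S$ the coefficient $\mu_i^n$ is constant, so we can pass to the limit in the $i$-th equation. Now a) follows from Lemma~\ref{lem:basic}. The first observation also shows that $\la_i=0$ for $i\notin S$. Then \eqref{eq:picone} and Fatou's lemma give \eqref{eq:sub}.

For c) and d) let $i\notin S$ and $j\in S$ with $j\sim i$, and write $r=r_{ij}$, $s=r_{ji}$. We must exclude $j\to i$, and prove the bound in d) if $r=r_*$.

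{\bf Case 1: $N\ge2$.} If $r<2$, then
\[
\frac{f_i(u^n)}{u_i^n}\ge\be_{ij}r\,(u_i^n)^{r-2}(u_j^n)^s\to\infty\quad\text{almost everywhere,}
\]
which contradicts \eqref{eq:picone}. If $r=2$, we insert in \eqref{eq:sub} a function $\psi$ equal to $1$ on $B_1$, and obtain d). For $N=2$ there are such functions with arbitrarily small $|\nabla\psi|_2$, so $r=2$ is impossible as well.

{\bf Case 2: $N=1$.} Put $\alpha_n=u_i^n(0)$ and $\omega_n=\sqrt{\la_i^n}$. Both are positive and tend to $0$. Let $L^2=2C_0/a_i^2$. By Lemma~\ref{lem:bounds}~a), at least half of the mass of $u_i^n$ lies in $\{|x|\le L/\omega_n\}$. Therefore
\begin{equation}\label{eq:omega}
\omega_n\le4La_i^{-2}\alpha_n^2.
\end{equation}
With $g_n=f_i(u^n)+\de_n\varphi\ge0$ we have
\[
u_i^n(x)=\frac1{2\omega_n}\int e^{-\omega_n|x-y|}g_n(y)\,dy\ge\alpha_ne^{-\omega_n|x|}.
\]
Evaluate the representation at $x=0$, and use this lower bound in $g_n\ge\be_{ij}r(u_i^n)^{r-1}(u_j^n)^s$. Together with \eqref{eq:omega} this gives
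\[
\be_{ij}r\int e^{-r\omega_n|y|}(u_j^n)^s\,dy\le2\omega_n\alpha_n^{2-r}\le8La_i^{-2}\alpha_n^{4-r}.
\]
Now apply Fatou's lemma. For $r<4$ we get $u_j=0$, a contradiction. For $r=4$ we get d).
\end{proof}

\begin{lemma}\label{lem:survive}
Suppose that $\de_n=0$, and that the set $A$ of indices $i$ with constant $\mu_i^n$ is nonempty. Then $S\ne\emptyset$ in each of the following cases.
\begin{itemize}
\item[\rm a)] There is no arrow from $I\setminus A$ to $A$.
\item[\rm b)] $N\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $S=\emptyset$, so that $u^n\to0$ in $L^q$ for $2<q<2^*$.

a) Put $\ka_n=|\nabla u_A^n|_2>0$. By \eqref{eq:nehari},
\[
\ka_n^2\le\sum_{i\in A}\int u_i^nf_i(u^n)\to0.
\]
If $i\in A$, $j\notin A$ and $i\sim j$, then either $r_{ij}>r_*$, or $r_{ij}=r_*$ and $N\ne2$. So Lemma~\ref{lem:GN} applies to every term of the sum and shows that the sum is $o(\ka_n^2)$. This is a contradiction.

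b) Let $i\in A$ and $l=2N/(N+4)>1$. Since $\la_i^n\ge0$, the Hardy--Littlewood--Sobolev inequality gives
\[
a_i=|u_i^n|_2\le|(-\De)^{-1}f_i(u^n)|_2\le C|f_i(u^n)|_l .
\]
We have $f_i(u^n)\le C(|u^n|^{\si_--1}+|u^n|^{\si_+-1})$, and $2<(\si_\pm-1)l<2^*$ by \eqref{eq:exp}. So the right side tends to $0$, again a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:exist}, \ref{thm:nonexist} and \ref{thm:cubic}}\label{sec:proofs}

The two existence proofs begin in the same way. Let $N\le4$ and take a separating partition. Corollary~\ref{cor:forced} provides a sequence as in \eqref{eq:seq}, with all $\mu_i^n$ constant and $|\nabla u_J^n|_2>\ka$. By \eqref{eq:nehari} its limit satisfies $\sum_{i\in J}\int u_if_i(u)\ge\ka^2$. Hence
\begin{equation}\label{eq:meets}
S\cap J\ne\emptyset\qquad\text{for every block }J.
\end{equation}
If $S=I$, then the limit solves \eqref{eq:main} by Lemma~\ref{lem:limit}~a), and it has $\la_i>0$ and $u\in\PP^k$.

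\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By \eqref{eq:C} and Lemma~\ref{lem:sep}~a), the partition into classes is separating. By \eqref{eq:meets}, $S$ meets every class. By Lemma~\ref{lem:limit}~c) it contains every class that it meets. Thus $S=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
a) The partition into single indices is separating by Lemma~\ref{lem:sep}~b). So \eqref{eq:meets} gives $S=I$.

b) The partition with one block gives $S\ne\emptyset$. For the cubic system, \eqref{eq:nehari} and \eqref{eq:poh} with $\de=0$ imply
\[
\sum_{l\in S}|\nabla u_l|_2^2=\frac34\sum_{j,l\in S}b_{jl}\int u_j^2u_l^2 .
\]
Suppose that there is an index $i\notin S$. Taking $\psi=u_l$ in \eqref{eq:sub} and summing over $l\in S$, we obtain
\[
\sum_{j,l\in S}\frac{b_{ij}+b_{il}}2\int u_j^2u_l^2\le\frac34\sum_{j,l\in S}b_{jl}\int u_j^2u_l^2 .
\]
This contradicts the hypothesis, so $S=I$.
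\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
In each case below we specify $A$ and the couplings. If the conclusion failed, Lemma~\ref{lem:sym} would give a sequence as in \eqref{eq:seq} with $\de_n=0$, with $\mu_i^n$ constant for $i\in A$, and with $\mu_i^n\to\infty$ for $i\notin A$. For this sequence $S\subset A$.

{\bf Case 1: $N\ge5$.} Since $r_{ij}+r_{ji}<2^*<4$, every edge carries an arrow. Choose an arrow $j\to i$ and put $A=\{j\}$. The couplings are arbitrary. Lemma~\ref{lem:survive}~b) gives $S=\{j\}$, which contradicts Lemma~\ref{lem:limit}~c).

{\bf Case 2: $N\le4$, and an arrow $j\to i$ joins different classes.} Let $A$ consist of $j$ and all indices from which $j$ can be reached along arrows. Then $i\notin A$, and no arrow leads from $I\setminus A$ to $A$. The couplings are again arbitrary. By Lemma~\ref{lem:survive}~a), $S$ contains an element of $A$. Repeated use of Lemma~\ref{lem:limit}~c) gives $j\in S$ and then $i\in S$. This contradicts $S\subset A$.

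{\bf Case 3: $N\le4$, and no arrow joins different classes.} Since \eqref{eq:C} fails, there are $i\sim j$ in different classes with $r_{ij}=r_*$. Let $A$ be the class of $j$, and fix all couplings except $\be_{ij}$. Let $\mathcal K\subset\PP^A$ be the set of solutions of \eqref{eq:main} for the subsystem with index set $A$. It is nonempty by Theorem~\ref{thm:exist}, and it does not depend on $\be_{ij}$. We claim that
\[
c:=\inf_{v\in\mathcal K}\int_{B_1}v_j^{r_{ji}}>0 .
\]
To see this, apply Section~\ref{sec:asympt} to the subsystem and a minimizing sequence. By Lemma~\ref{lem:survive}~a) the limit is nonzero. By Lemma~\ref{lem:limit}~a) and~c) all its components are positive. Fatou's lemma proves the claim.

Now choose $\be_{ij}>C_1/c$, with $C_1$ from Lemma~\ref{lem:limit}~d), and return to the full system. Lemmas~\ref{lem:survive}~a) and~\ref{lem:limit}~c) give $S=A$, and Lemma~\ref{lem:limit}~a) gives $u_A\in\mathcal K$. As $i\notin S$, Lemma~\ref{lem:limit}~d) yields $\be_{ij}c\le C_1$, a contradiction.
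\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorems~\ref{thm:exist} and~\ref{thm:nonexist} it remains to interpret \eqref{eq:C} for $N\le4$.

a) Condition \eqref{eq:C} holds exactly when both arrows are present or both exponents exceed $r_*$. For $N\ne2$ the first alternative means $r_{12},r_{21}<r_*$. For $N=2$ it cannot occur, because $r_{12}+r_{21}>4$.

b) If $p/2<r_*$, then the classes are the connected components of $G$, and \eqref{eq:C} holds. It also holds if $p/2>r_*$. By \eqref{eq:exp}, the equality $p/2=r_*$ occurs only for $(N,p)=(1,8)$ and $(3,4)$. In these two cases there are no arrows, and \eqref{eq:C} fails.
\end{proof}

\end{document}
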